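\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{Explicit charge bounds in the optimal design of a charge qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the shape optimization problem for a charge qubit proposed by Mazzoleni, Muratov and Ruffini. We prove that balls are the only optimal sets when the charge satisfies $q\le 1/2$, and that in this range the energy deficit of an arbitrary set controls the square of its Fraenkel asymmetry. We also show that optimal sets exist for $q\le 18.4$ and do not exist for $q\ge 73$. The main tool is a reverse form of the Riesz rearrangement inequality, obtained by slicing along lines.
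\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a charge $q\ge0$, consider the Hartree energy
\[
E_q(u):=\int_{\R^3}|\nabla u|^2\,dx+\frac q2\,D(u^2,u^2),\qquad
D(\rho_1,\rho_2):=\int_{\R^3}\int_{\R^3}\frac{\rho_1(x)\rho_2(y)}{|x-y|}\,dx\,dy,
\]
and, for an open set $\Om\subset\R^3$ of finite measure, let
\[
E_q(\Om):=\min\big\{E_q(u): u\in H^1_0(\Om),\ \|u\|_{L^2}=1\big\}.
\]
Our subject is the optimal design problem
\begin{equation}\label{eq:pb}
e(q):=\inf\big\{E_q(\Om):\Om\subset\R^3\text{ open},\ |\Om|=|B_1|\big\}.
\end{equation}
It was introduced by Mazzoleni, Muratov and Ruffini \cite{MMR} to describe the best shape of a superconducting island hosting a condensate of Cooper pairs. At $q=0$ it is solved by the Faber--Krahn inequality, and $e(0)=\pi^2$. For $q>0$ symmetrization is no longer conclusive, since it lowers the Dirichlet integral and raises the Coulomb term.

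The main theorem of \cite{MMR} states that, for sufficiently small $q$, optimal sets exist and are $C^{2,\alpha}$-nearly spherical. The same paper conjectures that they are balls for small $q$ and that they cease to exist for large $q$. Both conjectures were recently settled. Starting from the regularity theorem of \cite{MMR}, Topaloglu \cite{Top} proved the first one, together with a stability estimate for nearly spherical sets. See also the anonymous preprint discussed there, and \cite{MMoR2} for a related energy. The second one was proved by Mazzoleni, Moraschi and Ruffini \cite{MMoR1}. In all these results the thresholds on $q$ are unspecified constants.

For Gamow's liquid drop model, the closest relative of \eqref{eq:pb}, explicit ranges for the minimality of the ball, for existence and for nonexistence were found in \cite{CR}, \cite{FN} and \cite{FKN}, respectively, before Chodosh and Gianocca \cite{CG} determined the sharp threshold. Here we obtain the three corresponding ranges for \eqref{eq:pb}. The new difficulty is that the charge density is not prescribed by the set, and is not explicit even on the ball.

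\subsection{Main results and strategy of the proofs}
We denote by $\mathcal A(\Om)$ the Fraenkel asymmetry and by $T(\Om)$ the torsional rigidity of $\Om$, see Section~\ref{ssec:SV}.

\begin{theorem}\label{thm:main}
There exist universal constants $c,c'>0$ such that, for all $0\le q\le 1/2$ and all open sets $\Om\subset\R^3$ with $|\Om|=|B_1|$,
\[
E_q(\Om)-E_q(B_1)\ \ge\ c\,\big(T(B_1)-T(\Om)\big)\ \ge\ c'\mathcal A(\Om)^2 .
\]
In particular, for $q\le1/2$ the optimal sets for \eqref{eq:pb} are balls, up to negligible sets.
\end{theorem}

In contrast with the stability estimate of \cite{Top}, the set $\Om$ is not assumed to be regular or close to a ball. The proof does not use the regularity of optimal sets. It has three steps.
\begin{enumerate}
\item We write the Coulomb energy as an integral over the lines of $\R^3$. On a line the kernel becomes $|s-s'|$, which is \emph{attractive}. We then construct a local Lagrangian that calibrates the interaction of two nested level sets, and is exact on all the chords of a paraboloid.
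\item Integrating over lines and over levels, we bound from above, by a weighted Dirichlet integral, the increase of the Coulomb energy under symmetrization (Proposition~\ref{prop:reverse}).
\item We apply this bound to a suitable function of the ground state of $\Om$. The resulting weight is pointwise smaller than the one by which symmetrization lowers the rest of the energy.
\end{enumerate}
Integration over chords is a classical device for sharp isoperimetric inequalities, see for instance \cite{Croke}, and the function used in the third step comes from Talenti's comparison argument \cite{Talenti}.

Our other two results concern charges that are far from the perturbative regime.

\begin{theorem}\label{thm:exist}
Problem \eqref{eq:pb} has a solution whenever $e(q)<(1+2^{2/3})\pi^2$. This holds for all $0\le q\le18.4$.
\end{theorem}

\begin{theorem}\label{thm:nonexist}
Problem \eqref{eq:pb} has no solution for $q\ge73$.
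\end{theorem}

Theorem~\ref{thm:exist} adapts the scaling argument of Frank and Nam \cite{FN} to a situation where mass and volume may split in different proportions. Theorem~\ref{thm:nonexist} follows by averaging over cutting planes, as in \cite{FKN}, with smooth cuts as in \cite{FNV}. Smooth cuts enlarge the support of the state, which is the obstacle pointed out in \cite{MMoR1}. We pay for the extra volume by a dilation.

\begin{remark}[What remains open]
Let $q_*$ be the first charge at which one ball has the same energy as two equal balls at infinite distance, that is, $E_{q_*}(B_1)=2^{2/3}E_{2^{-4/3}q_*}(B_1)$. In view of \cite{CG}, one expects that the ball is optimal for $q\le q_*$ and that there is no optimal set for $q>q_*$. We do not prove this. A two-mode Galerkin computation, which is not rigorous and is not used below, gives $q_*\approx19.7$. Thus the range in Theorem~\ref{thm:exist} should be close to the optimal one, while those in Theorems~\ref{thm:main} and~\ref{thm:nonexist} should not.
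\end{remark}

\medskip\noindent{\bf Plan of the paper.} Section~\ref{sec:prelim} collects scaling properties and basic estimates. Section~\ref{sec:reverse} contains the reverse Riesz inequality, from which we derive Theorem~\ref{thm:main} in Section~\ref{sec:small}. Theorems~\ref{thm:exist} and~\ref{thm:nonexist} are proved in Sections~\ref{sec:exist} and~\ref{sec:large}, which rely only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Functions in $H^1_0(\Om)$ are extended by zero, and integrals without a domain are over the whole space. We write $u^*$ for the symmetric decreasing rearrangement of $u\ge0$, and we set $D(\rho):=D(\rho,\rho)$ and $v_u:=u^2\star|\cdot|^{-1}$. The form $D$ is positive definite \cite[Theorem~9.8]{LL}. Integrating $u^2\operatorname{div}\frac{x-x_0}{|x-x_0|}$ by parts gives
\begin{equation}\label{eq:hardy}
0\le v_u\le\|u\|_{L^2}\|\nabla u\|_{L^2}.
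\end{equation}

\subsection{Scaling properties}
Let
\[
\cC:=\big\{u\in H^1(\R^3):\|u\|_{L^2}=1,\ |\{u\ne0\}|\le|B_1|\big\}.
\]
The quasi-continuous representative of $u\in\cC$ vanishes outside an open set of measure $|B_1|+\eps$, for any $\eps>0$, and $u$ belongs to $H^1_0$ of that set \cite[Section~3.3]{HP}. Dilating and letting $\eps\to0$, we find $e(q)=\inf_{\cC}E_q$. In particular, the infimum in \eqref{eq:pb} does not change if quasi-open sets are allowed. The function $e$ is concave and nondecreasing, being an infimum of nondecreasing affine functions.

\begin{lemma}\label{le:scaling}
Let $u\in H^1(\R^3)$ satisfy $\int u^2\,dx=s>0$ and $|\{u\neq0\}|\le\nu|B_1|$. Then
\begin{equation}\label{eq:scale}
E_q(u)\ge s\nu^{-2/3}e(qs\nu^{1/3}).
\end{equation}
If moreover $s,\nu\le1$, then
\begin{equation}\label{eq:scale2}
E_q(u)\ge\pi^2s\nu^{-2/3}+(e(q)-\pi^2)s^2\nu^{-1/3}.
\end{equation}
\end{lemma}

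\begin{proof}
The function $\tilde u(x)=(\nu/s)^{1/2}u(\nu^{1/3}x)$ lies in $\cC$, and $E_q(u)=s\nu^{-2/3}E_{qs\nu^{1/3}}(\tilde u)$. This gives \eqref{eq:scale}. By concavity, $e(\theta q)\ge\pi^2+\theta(e(q)-\pi^2)$ for $\theta\in[0,1]$, and \eqref{eq:scale2} follows.
\end{proof}

\begin{lemma}\label{le:upper}
For every integer $N\ge1$ we have $e(q)\le\frac{21}{2}N^{2/3}+\frac{350}{429}\,qN^{-2/3}$.
\end{lemma}

\begin{proof}
Let $w$ be the $L^2$-normalized multiple of $(1-|x|^2)_+$. Then $\int|\nabla w|^2dx=21/2$ and, by Newton's theorem,
\[
D(w^2)=2\Big(\frac{105}{8}\Big)^2\int_0^1\Big(\frac{r^3}3-\frac{2r^5}5+\frac{r^7}7\Big)(1-r^2)^2\,r\,dr=\frac{700}{429}.
\]
Take $N$ rescaled copies of $w$, each of mass $1/N$ and supported in a ball of radius $N^{-1/3}$, and let their mutual distances diverge.
\end{proof}

\subsection{The optimal function}
If $\Om$ is open and of finite measure, the minimum $E_q(\Om)$ is attained by a nonnegative function \cite[Proposition~2.1]{MMoR1}. On a ball this function is unique, positive and radial \cite[Section~2.1]{MMR}.

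Let $u\ge0$ be optimal for $E_q(\Om)$, or a minimizer of $E_q$ in $\cC$. Its Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\int\nabla u\cdot\nabla\phi\,dx=\int\psi u\phi\,dx,\qquad \psi:=\lambda-qv_u,\quad \lambda:=\int|\nabla u|^2dx+qD(u^2).
\end{equation}
It holds for all $\phi\in H^1_0(\Om)$ in the first case, and for all $\phi\in H^1(\R^3)$ vanishing a.e.\ on $\{u=0\}$ in the second. The next estimate is of Chiti type \cite{Chiti}.

\begin{lemma}\label{le:sup}
In both cases $\|u\|_{L^\infty}^2\le\lambda^{3/2}/(2\pi^2)$.
\end{lemma}

\begin{proof}
Test \eqref{eq:EL} with $\min\{u/\eps,1\}\phi$, where $0\le\phi\in C^\infty_c(\R^3)$, and let $\eps\to0$. This gives $-\Delta u\le\lambda u$ in $\R^3$. Any mollification $\tilde u$ of $u$ satisfies the same inequality, and $\|\tilde u\|_{L^2}\le1$. Fix $x_0$ and let $w(r)=r\fint_{\partial B_r(x_0)}\tilde u$. Then $w''+\lambda w\ge0$, $w(0)=0$ and $w'(0)=\tilde u(x_0)$. Hence $w(r)\ge\tilde u(x_0)\sin(\sqrt\lambda r)/\sqrt\lambda$ for $r\le\pi/\sqrt\lambda$, and
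\[
1\ge4\pi\int_0^{\pi/\sqrt\lambda}w^2\,dr\ge 2\pi^2\lambda^{-3/2}\,\tilde u(x_0)^2 .\qedhere
\]
\end{proof}

\subsection{Fraenkel asymmetry and quantitative Saint-Venant inequality}\label{ssec:SV}
For an open set $\Om$ with $|\Om|=|B_1|$ we let
\[
\mathcal A(\Om):=\inf_{x\in\R^3}\frac{|\Om\triangle B_1(x)|}{|B_1|},\qquad
T(\Om):=\max_{\phi\in H^1_0(\Om)}\int\big(2\phi-|\nabla\phi|^2\big)\,dx .
\]
Note that $T(B_1)=\frac{4\pi}{45}=\frac19\int_{B_1}|x|^2dx$.

\begin{theorem}[\cite{BDV}]\label{thm:BDV}
There is a universal $\sigma_0>0$ such that $T(B_1)-T(\Om)\ge\sigma_0\mathcal A(\Om)^2$ for all open sets $\Om\subset\R^3$ with $|\Om|=|B_1|$.
\end{theorem}

\section{A reverse Riesz inequality}\label{sec:reverse}

Passing to polar coordinates in $y-x$, one obtains for $\rho_1,\rho_2\ge0$
\begin{equation}\label{eq:lines}
D(\rho_1,\rho_2)=2\pi\fint_{\mathbb S^2}\int_{\omega^\perp}\int_\R\int_\R\rho_1(x'+s\omega)\rho_2(x'+s'\omega)\,|s-s'|\,ds\,ds'\,dx'\,d\omega .
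\end{equation}
We first study the two inner integrals when $\rho_1,\rho_2$ are the characteristic functions of two sublevel sets of the same function.

\subsection{A calibration on the line}
Fix two levels $0\le t_1<t_2$. For $b\in\R$ let $\tau_i(b):=\sqrt{(t_i-b)_+}$ be the half-length of $\{s\in\R:s^2+b<t_i\}$, and set
\[
h_1:=2(\tau_1+\tau_2)^2,\qquad h_2:=4\tau_1\tau_2 .
\]
For $b\le t$ we define $h(t,b):=h_1(b)$ if $t<t_1$, $h(t,b):=h_2(b)$ if $t_1<t<t_2$, and $h(t,b):=0$ otherwise. The derivative $k:=-\partial_bh$ equals
\begin{equation}\label{eq:k}
k(t,b)=2\Big(\frac{\tau_1(b)}{\tau_2(b)}+\frac{\tau_2(b)}{\tau_1(b)}\Big)+4\chi_{\{t<t_1\}}\qquad\text{if } b<t_1,\ t<t_2,\ t\neq t_1,
\end{equation}
and vanishes in the other cases. For $\tau\ge0$ and $p\in\R$ let
\[
\Pi(t,\tau):=\int_0^\tau k(t,t-\xi^2)\,d\xi,\qquad L(t,\tau;p):=|p|\,\Pi(t,\tau)-h(t,t-\tau^2),
\]
and define the Lagrangian $F(t,p):=L(t,|p|/2;p)$. For $p\ge0$ we compute
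\begin{equation}\label{eq:Fder}
F_p(t,p)=\Pi(t,p/2),\qquad F_{pp}(t,p)=\tfrac12k(t,t-p^2/4)\ge0 .
\end{equation}
So $F(t,\cdot)$ is even, $C^1$ and convex, and
\begin{equation}\label{eq:tangent}
L(t,\tau;p)=F(t,2\tau)+F_p(t,2\tau)\,(|p|-2\tau)\le F(t,p).
\end{equation}

\begin{lemma}\label{le:1d}
Let $z:\R\to[0,\infty)$ be locally absolutely continuous, let $I_i:=\{z<t_i\}$, and assume $|I_2|<\infty$. Set $\mathcal J:=\int_{I_1}\int_{I_2}|s-s'|\,ds\,ds'$. Then
\begin{equation}\label{eq:1da}
2\mathcal J\ge-\int_\R F(z,z')\,ds .
\end{equation}
If $z$ is even and nondecreasing on $[0,\infty)$, and strictly increasing on $I_2\cap[0,\infty)$, then
\begin{equation}\label{eq:1db}
2\mathcal J\le-\int_\R L(z,|s|;z')\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Write $|I_i|=2\ell_i$. For concentric intervals $\mathcal J$ equals
\[
J(\ell_1,\ell_2):=2\ell_1\ell_2^2+\tfrac23\ell_1^3 .
\]
In general $\mathcal J\ge J(\ell_1,\ell_2)$, by the Riesz inequality \cite[Lemma~3.6]{LL} for the kernel $(R-|s|)_+$ with $R\to\infty$.

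\smallskip\noindent{\it Step 1: proof of \eqref{eq:1da}.} Choosing $\tau=0$ in \eqref{eq:tangent} shows that $F(t,p)\ge0$ for $t\ge t_1$. We may thus assume $I_1\neq\emptyset$. For $b<t_1$, Fubini's theorem gives
\begin{align*}
W_1(b)&:=\int_b^{t_1}\Pi(t,\sqrt{t-b})\,dt=-\int_b^{t_1}h_1'\,\tau_1\,d\beta,\\
W_2(b)&:=\int_{t_1}^{t_2}\Pi(t,\sqrt{t-b})\,dt=-\int_b^{t_1}h_2'\,(\tau_2-\tau_1)\,d\beta .
\end{align*}
By \eqref{eq:k} we have
\[
-h_1'\tau_1-h_2'(\tau_2-\tau_1)=6\tau_1+\frac{2\tau_2^2}{\tau_1}=-2\frac{d}{d\beta}J(\tau_1,\tau_2),
\]
so that $W_1+W_2=2J(\tau_1,\tau_2)$.

Let $b_0:=\inf z$ and $b:=t_1-\ell_1^2$. We use \eqref{eq:tangent} with $\tau=\sqrt{z-b_0}$ on $I_1$ and with $\tau=\sqrt{z-b}$ on $I_2\setminus I_1$. Since $|I_2|<\infty$, each value in $(b_0,t_2)$ is attained by $z$ at least twice. The area formula then gives
\[
\frac12\int_\R F(z,z')\,ds\ge W_1(b_0)-h_1(b_0)\ell_1+W_2(b)-h_2(b)(\ell_2-\ell_1).
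\]
The function $W_1-h_1\ell_1$ has derivative $h_1'(\tau_1-\ell_1)$, and $h_1'<0$. It is therefore minimal at $b$, and we may replace $b_0$ by $b$ in the last inequality. Put $\tau:=\tau_2(b)$. As $h_1(b)\ell_1+h_2(b)(\tau-\ell_1)=3J(\ell_1,\tau)$, we arrive at
\[
\frac12\int_\R F(z,z')\,ds\ge-J(\ell_1,\tau)-4\ell_1\tau(\ell_2-\tau)=-J(\ell_1,\ell_2)+2\ell_1(\ell_2-\tau)^2\ge-\mathcal J .
\]

\smallskip\noindent{\it Step 2: proof of \eqref{eq:1db}.} Now $I_i=(-\ell_i,\ell_i)$. Let $S_i(t,s):=\int_0^sh_i(t-\xi^2)\,d\xi$. Then $-L(z,s;z')=\frac d{ds}S_i(z(s),s)$, with $i=1$ on $(0,\ell_1)$ and $i=2$ on $(\ell_1,\ell_2)$. Setting $\delta:=t_2-t_1$ and $\eta:=\sqrt{(\ell_2^2-\delta)_+}$, we get
\[
-\frac12\int_\R L(z,|s|;z')\,ds=S_1(t_1,\ell_1)-S_2(t_1,\ell_1)+S_2(t_2,\ell_2)=\tfrac43\ell_1^3+2\delta\ell_1+\tfrac43\eta^3 .
\]
This remains true if $\ell_1$ or $\ell_2$ vanishes, since $S_i(t,0)=0$. The right-hand side minus $J(\ell_1,\ell_2)$ is at least $\frac23\ell_1^3+\frac43\eta^3-2\ell_1\eta^2$, which is nonnegative by Young's inequality.
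\end{proof}

\begin{remark}
In the limit $t_1=t_2$, the estimates \eqref{eq:lines} and \eqref{eq:1da} give $D(\chi_\Om)\ge24\pi T(\Om)$. This sharp inequality is due to Wang and Zhang \cite[Corollary~1.6]{WZ}. The point of Lemma~\ref{le:1d} is that it handles the interaction of two different level sets.
\end{remark}

\subsection{The inequality in $\R^3$}
Let $\bar z>0$ and let $z:\R^3\to[0,\bar z]$ be such that $\bar z-z\in H^1(\R^3)$, $|\{z<\bar z\}|<\infty$, and $|\{z=t\}|=0$ for all $t<\bar z$. We denote by $z^\sharp:=\bar z-(\bar z-z)^*$ its increasing rearrangement. Let $f$ be Lipschitz and nonincreasing on $[0,\bar z]$, with $f(\bar z)=0$. Put $m:=-f'$ and, for $0\le b\le t<\bar z$,
\[
N(t,b):=\int_t^{\bar z}m(t')\sqrt{t'-b}\,dt',\qquad Q(b):=\int_b^{\bar z}\frac{m(t')}{\sqrt{t'-b}}\,dt' .
\]

\begin{proposition}\label{prop:reverse}
Let $A$ be a bounded Borel function with $A(\bar z)=0$ and
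\begin{equation}\label{eq:A}
3A(t)\ge f(0)f(t)+N(t,b)Q(b)\qquad\text{for all }0\le b\le t<\bar z .
\end{equation}
Then
\[
D(f(z^\sharp))-D(f(z))\le\pi\int A(z)|\nabla z|^2\,dx+4\pi\int A(z^\sharp)\big(|x|^2-|x||\nabla z^\sharp|\big)\,dx .
\]
\end{proposition}

\begin{proof}
{\it Step 1: averaging.} We write $F_{t_1,t_2}$ and $k_{t_1,t_2}$ for the functions of the previous subsection, and we define
\[
G(t,P):=2\iint_{0<t_1<t_2<\bar z}\Big(\int_0^1F_{t_1,t_2}(t,\xi P)\,d\xi\Big)m(t_1)m(t_2)\,dt_1\,dt_2 .
\]
Since $f(z)=\int_0^{\bar z} m(t)\chi_{\{z<t\}}\,dt$, we have
\[
D(f(z))=2\iint_{t_1<t_2}D\big(\chi_{\{z<t_1\}},\chi_{\{z<t_2\}}\big)\,m(t_1)m(t_2)\,dt_1\,dt_2 .
\]
We insert \eqref{eq:lines} and apply \eqref{eq:1da} on almost every line. For a fixed unit vector $n$, the quantity $|\omega\cdot n|$ is uniformly distributed in $[0,1]$. Therefore
\begin{equation}\label{eq:low}
D(f(z))\ge-\pi\int G(z,|\nabla z|)\,dx .
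\end{equation}
The integrals may be exchanged because $F_{t_1,t_2}$ is uniformly bounded from below and vanishes for $t\ge t_2$. For $z^\sharp$ we use instead \eqref{eq:1db}, with $s=x\cdot\omega$, and the identity in \eqref{eq:tangent}. In the same way we obtain
\begin{equation}\label{eq:up}
D(f(z^\sharp))\le-\pi\int\Big(G(z^\sharp,2|x|)+G_P(z^\sharp,2|x|)\big(|\nabla z^\sharp|-2|x|\big)\Big)\,dx .
\end{equation}

\smallskip\noindent{\it Step 2: $0\le G_{PP}(t,P)\le2A(t)$.} By \eqref{eq:Fder} it suffices to show that
\[
\mathcal K(t,b):=\iint_{t_1<t_2}k_{t_1,t_2}(t,b)\,m(t_1)m(t_2)\,dt_1\,dt_2\le6A(t)\qquad\text{for all }b\le t .
\]
The expression \eqref{eq:k} is nondecreasing in $b<t_1$, so $\mathcal K(t,b)\le\mathcal K(t,0)$ for $b<0$. Let then $0\le b\le t$. The pairs with $t<t_1<t_2$ contribute exactly
\[
2f(t)^2+2N(t,b)\int_t^{\bar z}\frac{m(t')}{\sqrt{t'-b}}\,dt' .
\]
For the pairs with $b<t_1<t<t_2$ we use $\tau_1/\tau_2\le1$. They contribute at most
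\[
2f(t)\big(f(0)-f(t)\big)+2N(t,b)\int_b^t\frac{m(t')}{\sqrt{t'-b}}\,dt' .
\]
The sum of the two quantities is at most $6A(t)$, by \eqref{eq:A}.

\smallskip\noindent{\it Step 3: symmetrization.} Let $P_t$ be the diameter of the ball $\{z^\sharp<t\}$, so that $P_{z^\sharp(x)}=2|x|$ whenever $z^\sharp(x)<\bar z$. By Step~2,
\[
G(t,P)\le G(t,P_t)+G_P(t,P_t)(P-P_t)+A(t)(P-P_t)^2=:A(t)P^2-\alpha(t)P+\beta(t).
\]
Here $\alpha(t)=2A(t)P_t-G_P(t,P_t)$ is nonnegative, because $G_P(t,0)=0$. The coarea formula and the isoperimetric inequality give $\int\alpha(z)|\nabla z|\ge\int\alpha(z^\sharp)|\nabla z^\sharp|$, while $\int\beta(z)=\int\beta(z^\sharp)$ by equimeasurability. Hence
\begin{align*}
\int G(z,|\nabla z|)\,dx\le{}&\int A(z)|\nabla z|^2\,dx+4\int A(z^\sharp)\big(|x|^2-|x||\nabla z^\sharp|\big)\,dx\\
&+\int\Big(G(z^\sharp,2|x|)+G_P(z^\sharp,2|x|)\big(|\nabla z^\sharp|-2|x|\big)\Big)\,dx ,
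\end{align*}
and we conclude by \eqref{eq:low} and \eqref{eq:up}.
\end{proof}

\section{The case $q\le1/2$: proof of Theorem~\ref{thm:main}}\label{sec:small}

In this section $0\le q\le1/2$, and $c,C$ denote positive universal constants. Testing with the first Dirichlet eigenfunction of $B_1$ and using \eqref{eq:hardy}, we get $E_q(B_1)\le\pi^2+\pi/4<10.66$. Since $T(B_1)-T(\Om)\le T(B_1)$, it is enough to consider open sets with
\[
|\Om|=|B_1|,\qquad E_q(\Om)\le10.68 .
\]
We fix such a set and an optimal function $u\ge0$. Let $K:=\int|\nabla u|^2dx$, so that $K\ge\pi^2$ by the Faber--Krahn inequality. In \eqref{eq:EL} we have $\psi\ge K-\frac12\sqrt K\ge\pi^2-\frac\pi2$ and $\psi\le\lambda=2E_q(\Om)-K\le21.36-\pi^2$. Together with Lemma~\ref{le:sup}, this gives
\begin{equation}\label{eq:bounds}
\gamma:=8.29\le\psi\le\Lambda:=11.5,\qquad M:=\|u\|_{L^\infty}\le\sqrt2 .
\end{equation}
The same bounds hold for the optimal function $\bar u$ of $B_1$ and for the corresponding $\bar\psi=\bar\lambda-qv_{\bar u}$. Since $u\in H^2_{\rm loc}(\Om)$ and $-\Delta u=\psi u>0$ on $\{u>0\}$, the sets $\{u=\sigma\}$ with $\sigma>0$ are negligible.

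\subsection{A change of variable}
For $0\le\sigma<M$ let
\[
a(\sigma):=\fint_{\{u>\sigma\}}\psi u\,dx,\qquad Z(\sigma):=\int_\sigma^M\frac{6}{a(\sigma')}\,d\sigma' .
\]
By \eqref{eq:bounds} and $\int u\,dx\ge1/M$,
\begin{equation}\label{eq:a}
\max\Big\{\gamma\sigma,\frac{\gamma}{M|B_1|}\Big\}\le a(\sigma)\le\Lambda M .
\end{equation}
Thus $Z$ is a decreasing bi-Lipschitz map from $[0,M]$ onto $[0,\bar z]$, where $\bar z:=Z(0)$. We set $z:=Z(u)$, so that $z^\sharp=Z(u^*)$. On $B_1$ we define
\[
p(x):=\frac{|x|}3\,a(u^*(x)),\qquad \vartheta:=\frac{|\nabla u^*|}{p}.
\]

\begin{lemma}\label{le:theta}
We have $0\le\vartheta\le1$, $|\nabla z^\sharp|=2|x|\vartheta$ and $z^\sharp\le|x|^2$ in $B_1$. Moreover, for every bounded Borel function $A$,
\begin{equation}\label{eq:ids}
\int|\nabla u|^2dx=\int_{B_1}\vartheta p^2\,dx,\qquad\int A(z)|\nabla z|^2dx=4\int_{B_1}A(z^\sharp)|x|^2\vartheta\,dx .
\end{equation}
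\end{lemma}

\begin{proof}
Let $\Theta$ be a bounded Borel function. Testing \eqref{eq:EL} with $\int_0^u\Theta$ and using the coarea formula for $u^*$, we get
\begin{equation}\label{eq:flux}
\int\Theta(u)|\nabla u|^2dx=\int_0^M\Theta(\sigma)\,a(\sigma)\,|\{u>\sigma\}|\,d\sigma=\int_{B_1}\Theta(u^*)\,p\,|\nabla u^*|\,dx .
\end{equation}
If $\Theta$ is the characteristic function of an interval, the P\'olya--Szeg\H o inequality for a truncation of $u$ shows that the left-hand side is at least $\int\Theta(u^*)|\nabla u^*|^2dx$. As $u^*$ is strictly decreasing in $|x|$ where it is positive, we deduce that $|\nabla u^*|\le p$ a.e. Next, $|\nabla z^\sharp|=6|\nabla u^*|/a(u^*)=2|x|\vartheta$ and $z^\sharp(0)=0$, whence $z^\sharp\le|x|^2$. The identities \eqref{eq:ids} are \eqref{eq:flux} with $\Theta=1$ and with $\Theta=36A(Z)/a^2$.
\end{proof}

\subsection{Gain and loss under symmetrization}
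We introduce
\[
\cG:=\int|\nabla u|^2\,dx-\int_{B_1}\bar\psi\,(u^*)^2\,dx,\qquad \mathcal L:=\frac q2\Big(D\big((u^*)^2\big)-D(u^2)\Big).
\]
Since $D((u^*)^2)\ge2D((u^*)^2,\bar u^2)-D(\bar u^2)$ and $\bar\lambda=E_q(B_1)+\frac q2D(\bar u^2)$, we have
\begin{equation}\label{eq:GL}
E_q(\Om)-E_q(B_1)\ge\cG-\mathcal L .
\end{equation}
The next two lemmas compare $\cG$ and $\mathcal L$ with the same nonnegative quantity,
\[
\mathcal I:=\int_{B_1}(u^*)^2\,|x|^2(1+|x|^2)(1-\vartheta)\,dx .
\]

\begin{lemma}\label{le:gain}
$\cG\ge7.6\,\mathcal I$.
\end{lemma}

\begin{proof}
Let $r=|x|$ and $Y:=-\bar u'/\bar u$. The equation for $\bar u$ reads $(r^2Y)'=r^2(\bar\psi+Y^2)$. Integrating it, we find first $Y\ge\gamma r/3$ and then $Y\ge\gamma r/3+\gamma^2r^3/45$. Hence
\[
Y^2\ge\frac{\gamma^2}9r^2\Big(1+\frac{2\gamma}{15}r^2\Big)\ge7.6\,r^2(1+r^2).
\]
The function $u^*$ is Lipschitz and vanishes on $\partial B_1$, while $(1-r)Y$ is bounded by Hopf's lemma. So an integration by parts gives
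\[
\int_{B_1}\bar\psi\,(u^*)^2\,dx=\int_{B_1}\big(2u^*Y|\nabla u^*|-(u^*)^2Y^2\big)\,dx .
\]
By \eqref{eq:ids} and $|\nabla u^*|=\vartheta p$ we conclude that
\[
\cG=\int_{B_1}\Big(\vartheta\,(p-u^*Y)^2+(1-\vartheta)(u^*)^2Y^2\Big)\,dx\ge7.6\,\mathcal I .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:loss}
$\mathcal L\le7\,\mathcal I$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:reverse} with $f$ defined by $f(Z(\sigma))=\sigma^2$. Thus $f(z)=u^2$ and $f(0)=M^2$. By \eqref{eq:a}, $m/f=a(\sigma)/(3\sigma)\ge\gamma/3$, so that $\int_t^{\bar z}f\le3f(t)/\gamma$. The Cauchy--Schwarz inequality and an integration by parts give
\[
N(t,b)^2\le f(t)\int_t^{\bar z}m(t')\,t'\,dt'\le f(t)^2\Big(t+\frac3\gamma\Big).
\]
Since the square root is concave, $N(t,b)\le(0.602+0.832\,t)f(t)$.

Next let $b=Z(\sigma_1)$. By \eqref{eq:a}, $Z(\sigma)-b\ge6(\sigma_1-\sigma)/(\Lambda M)$ for $\sigma<\sigma_1$, and therefore
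\[
Q(b)=\int_0^{\sigma_1}\frac{2\sigma\,d\sigma}{\sqrt{Z(\sigma)-b}}\le\sqrt{\frac{\Lambda M}6}\cdot\frac83\,\sigma_1^{3/2}\le3.7\,M^2 .
\]
Altogether $f(0)f(t)+N(t,b)Q(b)\le3.3\,M^2(1+t)f(t)$. As $M^2\le2$, condition \eqref{eq:A} holds with $A(t):=2.2\,(1+t)f(t)$. By Proposition~\ref{prop:reverse} and Lemma~\ref{le:theta},
\[
D\big((u^*)^2\big)-D(u^2)\le4\pi\int_{B_1}A(z^\sharp)|x|^2(1-\vartheta)\,dx\le8.8\,\pi\,\mathcal I .
\]
It remains to multiply by $q/2\le1/4$ and to note that $2.2\,\pi<7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:GL} and the two lemmas,
\[
E_q(\Om)-E_q(B_1)\ge\Big(1-\frac7{7.6}\Big)\cG\ge\frac1{13}\,\cG\ge0 .
\]
In view of Theorem~\ref{thm:BDV}, we only have to show that $T(B_1)-T(\Om)\le C\cG$.

Let $\mathcal Q(\phi):=\int_{B_1}(|\nabla\phi|^2-\bar\psi\phi^2)\,dx$ for $\phi\in H^1_0(B_1)$. By \eqref{eq:ids},
\[
\cG=\int_{B_1}\vartheta(1-\vartheta)p^2\,dx+\mathcal Q(u^*).
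\]
The first eigenvalue of $\mathcal Q$ is $0$, with eigenfunction $\bar u$. The second one is at least $20-\Lambda$, because the second Dirichlet eigenvalue of $B_1$ exceeds $20$. Thus $\mathcal Q(u^*)\ge c\|u^*-\kappa\bar u\|_{H^1}^2$, where $\kappa:=\int u^*\bar u\,dx\in[0,1]$. Since $(1-\kappa)^2\le1-\kappa^2=\|u^*-\kappa\bar u\|_{L^2}^2$, we obtain
\begin{equation}\label{eq:coerc}
\int_{B_1}\Big(\vartheta(1-\vartheta)p^2+\big(\vartheta p-|\nabla\bar u|\big)^2\Big)\,dx\le C\cG .
\end{equation}
By \eqref{eq:a} we have $c|x|\le p\le C|x|$. Likewise $|\nabla\bar u(x)|=\frac{|x|}3\fint_{B_{|x|}}\bar\psi\bar u\ge c|x|$. Where $\vartheta$ is below a small universal constant, the second term in \eqref{eq:coerc} is then at least $c|x|^2$. Elsewhere, the first term is at least $c|x|^2(1-\vartheta)$. Hence
\[
\int_{B_1}|x|^2(1-\vartheta)\,dx\le C\cG .
\]
Finally, consider $\phi:=(\bar z-z)/6\in H^1_0(\Om)$. By Lemma~\ref{le:theta},
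\[
\int\phi\,dx=\frac1{18}\int_{B_1}x\cdot\nabla z^\sharp\,dx=\frac19\int_{B_1}|x|^2\vartheta\,dx=\int|\nabla\phi|^2dx .
\]
Using $\phi$ in the definition of $T(\Om)$, we get $T(B_1)-T(\Om)\le\frac19\int_{B_1}|x|^2(1-\vartheta)\,dx\le C\cG$.
\end{proof}

\section{An existence result: proof of Theorem~\ref{thm:exist}}\label{sec:exist}

The following inequality shows that, for the lower bound \eqref{eq:scale2}, the splitting into two equal parts is the first to become convenient.

\begin{lemma}\label{le:split}
For $s,\nu\in(0,1)$ let
\[
X:=\frac{s}{\nu^{2/3}}+\frac{1-s}{(1-\nu)^{2/3}},\qquad W:=\frac{s^2}{\nu^{1/3}}+\frac{(1-s)^2}{(1-\nu)^{1/3}} .
\]
Then $X>1$ and $X-1\ge2^{2/3}(1-W)$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second we may assume $s\le1/2$. By H\"older's inequality,
\[
X\ge\big(s^{3/5}+(1-s)^{3/5}\big)^{5/3},\qquad W\ge\big(s^{3/2}+(1-s)^{3/2}\big)^{4/3}.
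\]
If $s\le1/15$, then $s^{3/5}\ge2.95\,s$, so that $X\ge(1+1.95\,s)^{5/3}\ge1+3.25\,s$. On the other hand $1-W\le2s$, and $2^{5/3}<3.25$.

If $s>1/15$, we expand in $w:=(1-2s)^2<0.752$. The binomial series gives
\[
s^{3/5}+(1-s)^{3/5}=2^{2/5}\Big(1-\sum_{j\ge1}c_jw^j\Big),\qquad s^{3/2}+(1-s)^{3/2}=2^{-1/2}\Big(1+\sum_{j\ge1}d_jw^j\Big),
\]
where $c_j=-\binom{3/5}{2j}$ and $d_j=\binom{3/2}{2j}$ are positive. We have $c_1=0.12$, $c_2=0.0336$, $d_1=\frac38$ and $d_2=\frac3{128}$. Taking $w=1$ shows that $\sum_jc_j=1-2^{-2/5}$, so $\sum_{j\ge3}c_j<0.0886$. By Bernoulli's inequality and $\frac53\,2^{2/3}<2.65$,
\[
X\ge2^{2/3}-2.65\,\big(0.12\,w+0.0336\,w^2+0.0886\,w^3\big),\qquad 2^{2/3}W\ge1+\frac w2+\frac{w^2}{32}.
\]
Therefore $X+2^{2/3}W-1-2^{2/3}\ge w\,(0.182-0.058\,w-0.235\,w^2)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
If $q\le18.4$, Lemma~\ref{le:upper} with $N=1$ gives $e(q)<25.52<(1+2^{2/3})\pi^2$. Assume from now on that $e:=e(q)<(1+2^{2/3})\pi^2$.

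\smallskip\noindent{\it Step 1: existence of a minimizer in $\cC$.} Let $u_n\ge0$ be a minimizing sequence. It is bounded in $H^1(\R^3)$, and $\|u_n\|_{L^3}\ge|B_1|^{-1/6}$ by H\"older's inequality. By Lions' vanishing lemma \cite[Lemma~I.1]{Lions}, up to translations and to a subsequence, $u_n$ converges to some $u\not\equiv0$ weakly in $H^1$, in $L^2_{\rm loc}$ and a.e. Let $s:=\int u^2dx$ and $\nu:=|\{u>0\}|/|B_1|$. Both belong to $(0,1]$, by Fatou's lemma. If $s=1$, then $u$ is a minimizer by lower semicontinuity.

Suppose that $s<1$. Choose $R_n\to\infty$ so slowly that $\|u_n-u\|_{L^2(B_{2R_n})}\to0$. Take cut-off functions with $\chi_n^2+\eta_n^2=1$, $\chi_n=1$ in $B_{R_n}$, $\chi_n=0$ outside $B_{2R_n}$, and gradients of order $1/R_n$. Since the Coulomb kernel is positive,
\[
E_q(u_n)\ge E_q(\chi_nu_n)+E_q(\eta_nu_n)-o(1),
\]
and $\liminf_n E_q(\chi_nu_n)\ge E_q(u)$. The functions $\eta_nu_n$ have mass $1-s+o(1)$. By Fatou's lemma, they vanish outside sets of measure at most $(1-\nu)|B_1|+o(1)$. We apply \eqref{eq:scale2} to $u$ and to $\eta_nu_n$. This forces $\nu<1$ and gives, with the notation of Lemma~\ref{le:split}, $e\ge\pi^2X+(e-\pi^2)W$. Hence
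\[
\pi^2(X-1)\le(e-\pi^2)(1-W)\le2^{-2/3}(e-\pi^2)(X-1).
\]
As $X>1$, this contradicts our assumption on $e$.

\smallskip\noindent{\it Step 2: the minimizer is continuous.} By Lemma~\ref{le:sup}, $u$ is bounded. For $r$ small, let $\tilde u$ be obtained by replacing $u$ with its harmonic extension in a ball $B_r(x_0)$. Then $0\le\tilde u\le\|u\|_{L^\infty}$. So the mass, the Coulomb energy and the measure of the positivity set change by at most $Cr^3$, with $C$ independent of $x_0$ and $r$. By \eqref{eq:scale} and the concavity of $e$ we have $E_q(\tilde u)\ge e-Cr^3$, and hence
\[
\int_{B_r(x_0)}|\nabla(u-\tilde u)|^2dx\le Cr^3 .
\]
As $|\nabla\tilde u|^2$ is subharmonic in $B_r(x_0)$, it follows that
\[
\int_{B_\varrho(x_0)}|\nabla u|^2dx\le C\Big(\frac\varrho r\Big)^3\int_{B_r(x_0)}|\nabla u|^2dx+Cr^3\qquad\text{for }\varrho<r .
\]
The usual iteration and Morrey's lemma \cite[Chapter~III]{Gia} show that $u$ is H\"older continuous. Thus $\Om:=\{u>0\}$ is open and $u\in H^1_0(\Om)$. Finally $|\Om|=|B_1|$, since otherwise \eqref{eq:scale2} would give $E_q(u)>e$. So $\Om$ solves \eqref{eq:pb}.
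\end{proof}

\section{The case $q\ge73$: proof of Theorem~\ref{thm:nonexist}}\label{sec:large}

\begin{proposition}\label{prop:cut}
If $E_q$ has a minimizer in $\cC$, then $q^2\le\frac{32}3\pi^2e(q)$.
\end{proposition}

\begin{proof}
Let $u$ be a minimizer and $e:=e(q)$. Fix $\ell>0$ and let $\chi(s):=\sin\big(\frac\pi{2\ell}\min\{s_+,\ell\}\big)$. For $\omega\in\mathbb S^2$ and $t\in\R$ define
\[
u_1:=\chi(x\cdot\omega-t)\,u,\qquad u_2:=\sqrt{1-\chi^2(x\cdot\omega-t)}\;u,\qquad S_t:=\{t<x\cdot\omega<t+\ell\}.
\]
Then
\[
E_q(u_1)+E_q(u_2)=e+\frac{\pi^2}{4\ell^2}\int_{S_t}u^2\,dx-qD(u_1^2,u_2^2).
\]
For $R>\ell$ the function $u_1(\cdot-R\omega)+u_2$ has mass $1$. It vanishes outside a set of measure at most $(1+\delta_t)|B_1|$, where $\delta_t:=|\{u\ne0\}\cap S_t|/|B_1|$. Applying \eqref{eq:scale} and letting $R\to\infty$, we get
\[
E_q(u_1)+E_q(u_2)\ge(1+\delta_t)^{-2/3}e\ge e-\tfrac23e\,\delta_t .
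\]
Therefore
\begin{equation}\label{eq:cut}
qD(u_1^2,u_2^2)\le\frac{\pi^2}{4\ell^2}\int_{S_t}u^2\,dx+\frac23e\,\delta_t .
\end{equation}
We integrate \eqref{eq:cut} in $t$. The right-hand side gives at most $\frac{\pi^2}{4\ell}+\frac23e\ell$. For the left-hand side, note that
\[
\int_\R\chi^2(s-t)\big(1-\chi^2(s'-t)\big)\,dt\ge\int_\R\big(\chi^2(s-t)-\chi^2(s'-t)\big)_+\,dt=(s-s')_+ .
\]
Since $\fint_{\mathbb S^2}((x-y)\cdot\omega)_+\,d\omega=|x-y|/4$, averaging in $\omega$ cancels the Coulomb kernel and leaves
\[
\frac q4\le\frac{\pi^2}{4\ell}+\frac23\,e\,\ell .
\]
The claim follows by minimizing in $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
Let $q\ge73$. Among real values of $N$, the bound of Lemma~\ref{le:upper} is smallest at $N_*=(100q/1287)^{3/4}>3$. There is an integer $N$ with $|\log(N/N_*)|\le\frac12\log\frac43$, and this choice gives
\[
e(q)\le2\sqrt{\frac{21}2\cdot\frac{350}{429}\,q}\ \cosh\Big(\frac13\log\frac43\Big)<5.9\sqrt q .
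\]
If \eqref{eq:pb} had a solution, its optimal function would minimize $E_q$ in $\cC$. Proposition~\ref{prop:cut} would then yield $q^{3/2}\le\frac{32}3\pi^2\cdot5.9<622$, whereas $73^{3/2}>623$.
\end{proof}

\end{document}
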